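\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newtheoremstyle{quoted}{3pt}{3pt}{\itshape}{\parindent}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{quoted}
\newtheorem*{Quoted}{}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Inseparable Canonical Maps in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liedtke found unbounded families of surfaces of general type with inseparable canonical maps in characteristic $2$. We construct such families in characteristics $3$ and $5$. In characteristic $p\geq 11$ we show that an inseparable canonical map forces $p_g\leq 36$. This decides the existence of unbounded families in every characteristic except $7$.
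\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

The systematic study of the canonical map of a complex surface of general type began with Beauville \cite{be}. He proved that if the map is generically finite and the invariants are large, then its degree is at most $9$, and Xiao \cite{x1} lowered this bound to $8$. Beauville also constructed unbounded families with canonical maps of degree $2$, $4$, $6$ and $8$. Odd degrees are more constrained, as the recent work of Mendes Lopes, Pardini and Pignatelli \cite{mpp} shows.

In characteristic $p>0$ the canonical map of a surface can be inseparable. Liedtke \cite[Theorem 7.6]{l1} proved that in characteristic $2$ this happens in unbounded families of unirational surfaces, whose canonical maps are inseparable morphisms onto rational surfaces. In \cite{l2} and \cite{l3} he described the Horikawa surfaces with inseparable canonical maps in characteristic $2$, and he found examples with $p_g=K^2=3$ in characteristic $3$. We know of no earlier unbounded family in odd characteristic.

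For which primes do such families exist? In this paper we answer this question for all $p\neq 7$.
\medskip

Liedtke's examples are inseparable double covers. For a cover of odd prime degree, the adjunction formula usually produces enough $2$-forms to generate the function field. In characteristic $3$ we remove the unwanted forms by passing to the quotient by an involution. This device goes back to Beauville's families, which are built from products with hyperelliptic curves.

\begin{Quoted}[Theorem \ref{three}]
In characteristic $3$ there exists for every $n\geq1$ a minimal unirational surface of general type with $p_g=2n+3$ and $K^2=12n$, whose canonical system is free of base points and defines a purely inseparable morphism of degree $3$ onto a rational surface.
\end{Quoted}

In characteristic $5$ we remove the unwanted forms by imposing singularities. We use a polynomial whose degree drops sharply after subtracting a fifth power, an effect familiar from the curves of Tango and Raynaud.

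\begin{Quoted}[Theorem \ref{five}]
In characteristic $5$ and for every $l\geq1$, the minimal model of
$$z^5\,=\,x^3+(t^{5l}+t)^4$$
is a unirational surface of general type with $p_g=4l$. Its canonical map is a purely inseparable rational map of degree $5$ onto $\PP^1\times\PP^1$.
\end{Quoted}

The bounds of Beauville and Xiao rest on the Bogomolov--Miyaoka--Yau inequality, which is not available in characteristic $p$. Noether's formula gives a weaker substitute. It suffices for $p\geq13$, and together with Tate's theorem on genus change it also covers $p=11$.

\begin{Quoted}[Theorem \ref{bound}]
A minimal surface of general type with inseparable canonical map in characteristic $p\geq11$ satisfies $p_g\leq36$ and $K^2\leq441$. For $p\geq47$ there is no such surface.
\end{Quoted}

Thus, for $p\neq7$, unbounded families with inseparable canonical maps exist if and only if $p\leq5$. We have not been able to decide the case $p=7$. What we can prove about it is Proposition \ref{seven}.
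\medskip

We work over an algebraically closed field $k$ of characteristic $p>0$. For a surface $X$ with $p_g\geq2$ we write $\varphi:X\dashrightarrow\Sigma\subseteq\PP^{p_g-1}$ for the canonical map and its image. We call $\varphi$ \emph{inseparable} if the field extension $k(X)/k(\Sigma)$ is not separable.

\section{Singularities of inseparable covers}

Our examples have two kinds of singularities. In this section we describe the conditions that they impose on $2$-forms.

\subsection*{Non-degenerate critical points}
Let $p$ be odd, let $S$ be a smooth surface, and let $f$ be a section of $\LL^{\otimes p}$ for a line bundle $\LL$ on $S$. The equation $z^p=f$ defines a surface $W$ in the total space of $\LL$, with projection $\pi:W\to S$. We have
\begin{equation}\label{cover}
\pi_*\OO_W\,=\,\bigoplus_{j=0}^{p-1}\LL^{-j}\quad\text{and}\quad
\omega_W\,=\,\pi^*(\omega_S\otimes\LL^{p-1}).
\end{equation}
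The singular points of $W$ lie over the critical points of $f$, which are computed in a local trivialisation of $\LL$. Over a critical point with non-degenerate Hessian, $W$ is formally isomorphic to $z^p=xy$. This is a Du~Val singularity of type $A_{p-1}$, and it imposes no conditions. See \cite[Section 2]{l3} for these facts.

\subsection*{Weighted homogeneous singularities}
Over the complex numbers, the next lemma is a special case of the adjunction conditions of Merle and Teissier \cite{mt}. We include the toric argument because one of our exponents equals the characteristic.

\begin{Lemma}\label{adjoint}
Let $e,m\geq2$ be coprime integers not divisible by $p$. On the surface $z^p=x^e+y^m$ consider $\omega=x^{1-e}\,dz\wedge dy$ and a finite sum
$$g\,=\,\sum_{i\geq0,\ 0\leq j<p} g_{ij}(y)\,x^iz^j,\qquad g_{ij}\in k[[y]].$$
Then $g\omega$ is regular on a resolution of the singularity at the origin if and only if
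\begin{equation}\label{newton}
\frac{i+1}{e}+\frac{\ord g_{ij}+1}{m}+\frac{j+1}{p}\,>\,1\quad\text{whenever } g_{ij}\neq0.
\end{equation}
\end{Lemma}

\begin{proof}
Put $G=z^p-x^e-y^m$. Up to a constant, $\omega$ is the residue of $dx\wedge dy\wedge dz/G$. A sum of at least two of the terms of $G$ involves $x^e$ or $y^m$, so it defines a smooth hypersurface in the torus. Hence a regular subdivision of the dual fan of the Newton polyhedron of $G$ resolves the surface, and the strict transform is transversal to the toric boundary.

Let $v=(v_1,v_2,v_3)$ be the primitive generator of a ray of this subdivision. Along every curve cut out by the corresponding divisor, $x^iy^rz^j\omega$ has order
$$(i+1)v_1+(r+1)v_2+(j+1)v_3-\min(ev_1,mv_2,pv_3)-1.$$
If $\frac{i+1}{e}+\frac{r+1}{m}+\frac{j+1}{p}>1$, this integer is non-negative for every $v$. So \eqref{newton} is sufficient.

Conversely, take $v=(mp,ep,em)$. The corresponding curve is the quotient of the torus part of $G=0$ by $\mathbb{G}_m$. The part of $g$ of lowest weight has degree less than $p$ in $z$. So it is not divisible by the irreducible polynomial $G$, and it does not vanish on this curve. Hence the order of $g\omega$ along the curve is the minimum of the orders of its monomials. This minimum is non-negative only if \eqref{newton} holds.
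\end{proof}

\section{Unbounded families}

The surfaces $X$ of this section have function fields that are purely inseparable of degree $p$ over a rational function field $k(u,v)$. Then $k(X)\subseteq k(u^{1/p},v^{1/p})$, so $X$ is unirational. In particular $b_1(X)=0$ and $c_2(X)>0$, and Noether's formula gives $\chi(\OO_X)>K_X^2/12$. Thus $\chi$ tends to infinity with $K^2$.

\subsection*{Characteristic 3}

\begin{Theorem}\label{three}
In characteristic $3$ there exists for every $n\geq1$ a minimal unirational surface of general type with $p_g=2n+3$ and $K^2=12n$, whose canonical system is free of base points and defines a purely inseparable morphism of degree $3$ onto a rational surface.
\end{Theorem}

\begin{proof}
Let $r=t^6+t^5+t-1$. Its derivative $r'=1-t^4$ has four simple roots, none of which is a root of $r$. Hence $r$ has six simple roots, and $dr/r$ has exactly four zeros on $\PP^1$, all of them simple. We factor $r=ac$ into two cubics.

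Choose a polynomial $h(t)$ of degree $2n$ with simple roots, coprime to $rr'$. Let $C$ be the smooth projective curve $s^2=h(t)$, and let $\OO_C(1)$ be the pull-back of $\OO(1)$ from the $t$-line. Then $\omega_C\cong\OO_C(n-2)$, and the pull-back of $dr/r$ to $C$ has only simple zeros.

On $S=\PP^1\times C$, with coordinate $w$ on the first factor, we put
$$\LL\,=\,\OO(2)\boxtimes\OO_C(1),\qquad f\,=\,a(t)\,w+c(t)\,w^5\,\in\,H^0(S,\LL^{3}).$$
Let $W$ be the cover $z^3=f$.

We claim that all critical points of $f$ are non-degenerate. Along $w=0$ they are the zeros of $a$, which are simple on $C$, and the claim is clear there. Along $w=\infty$ the same argument applies to $w^{-6}f=cw^{-1}+aw^{-5}$. The other critical points lie on the curve
$$\Gamma\,=\,\{\,f_w=a-cw^4=0,\ w\neq0,\infty\,\}.$$
On $\Gamma$ neither $a$ nor $c$ vanishes, and $f_{ww}\neq0$. So $\Gamma$ is \'etale over $C$, and a critical point is non-degenerate if and only if it is a simple zero of $d(f|_\Gamma)$. On $\Gamma$ we have $f=2aw$ and $f^4=a^5/c$, and therefore
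$$\frac{df}{f}\,=\,5\,\frac{da}{a}-\frac{dc}{c}\,=\,-\frac{dr}{r}.$$
This proves the claim. Hence $W$ has only singularities of type $A_2$.

Since $f$ is odd in $w$, the surface $W$ carries the involution
$$\iota:(w,t,s,z)\,\mapsto\,(-w,t,-s,-z).$$
Its fixed points are the $4n$ points with $s=0$ and $w\in\{0,\infty\}$. They are smooth points of $W$, with local coordinates $(z,s)$ and $(z/w^2,s)$ respectively, and $\iota$ acts on these coordinates by $-1$. So $X'=W/\iota$ has only singularities of types $A_1$ and $A_2$, and $\omega_{X'}$ pulls back to $\omega_W$. By \eqref{cover}, $\omega_W$ is the pull-back of the ample line bundle $\OO(2)\boxtimes\OO_C(n)$. Hence the minimal resolution $X$ of $X'$ is a minimal surface of general type with
$$K_X^2\,=\,\tfrac12\cdot3\cdot8n\,=\,12n,$$
and $H^0(X,\omega_X)=H^0(W,\omega_W)^{\iota}$.

Let $\omega=dz\wedge dt/(s f_w)$. By \eqref{cover}, a basis of $H^0(W,\omega_W)$ is given by the products of $\omega$ with
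$$w^it^j\ \ (0\leq i\leq2,\ 0\leq j\leq n),\qquad sw^i\ \ (0\leq i\leq2),\qquad zt^j\ \ (0\leq j\leq n-1).$$
The form $\omega$ is $\iota$-invariant. Thus $H^0(X,\omega_X)$ has the basis
$$t^j\omega,\quad w^2t^j\omega\quad(0\leq j\leq n),\qquad sw\,\omega,$$
and $p_g=2n+3$. The first $2n+2$ of these sections generate $\omega_W$, so $|K_X|$ has no base points.

Since $w^2=(sw)^2/h(t)$, the ratios of the basis elements generate the field $k(t,sw)=k(S)^\iota$. This field is rational, and $k(X)=k(W)^\iota$ is purely inseparable of degree $3$ over it.
\end{proof}

\subsection*{Characteristic 5}

\begin{Theorem}\label{five}
In characteristic $5$ let $l\geq1$ and $A=t^{5l}+t$. The minimal model $X$ of
$$z^5\,=\,x^3+A^4$$
is a unirational surface of general type with $p_g=4l$ and $K^2\geq20l-10$. Its canonical map is a purely inseparable rational map of degree $5$ onto $\PP^1\times\PP^1$, embedded by $\OO(2l-1,1)$.
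\end{Theorem}

\begin{proof}
We first describe a complete model. Let $V_0\subset\mathbb{A}^3$ be the given affine surface. Since $A'=1$, the polynomial $A$ has $5l$ simple roots, and $y=A$ is a local parameter at each of them. The singular points of $V_0$ are given by $x=z=A=0$, and each has the equation $z^5=x^3+y^4$.

The polynomial $A^4-t^{20l}=4t^{15l+1}+\dots$ has degree $15l+1$. Put
$$\tilde z=z-t^{4l},\qquad \tau=t^{-1},\qquad \xi=\tau^{5(l+1)}x,\qquad \zeta=\tau^{3(l+1)}\tilde z.$$
In these coordinates we obtain a second affine surface
$$V_\infty:\quad \zeta^5\,=\,\xi^3+\beta(\tau),\qquad \beta\,=\,\tau^{15(l+1)}(A^4-t^{20l})\,=\,4\tau^{14}+\dots\,\in\,k[\tau].$$
It has one singular point over $\tau=0$. Its equation there is $\zeta^5=\xi^3+y^{14}$, where $y$ is $\tau$ times a unit of $k[[\tau]]$.

We glue $V_0$ and $V_\infty$ and take the closure $V$ in the corresponding $\PP(1,3,5)$-bundle over $\PP^1$, where $z$ has weight $3$ and $x$ has weight $5$. This adds one section $\Delta$. Near $\Delta$ we use the coordinates $u=x/z^2$ and $v=z^5/x^3$. Then $x=u^{-5}v^{-2}$, $z=u^{-3}v^{-1}$, and the equation becomes
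$$v\,=\,1+A^4u^{15}v^6.$$
The same computation applies over $\tau=0$. Hence $V$ is smooth along $\Delta=\{u=0\}$. The functions $x$ and $z$ have poles of order $5$ and $3$ along $\Delta$, and
$$\omega\,=\,x^{-2}\,dz\wedge dt$$
has a zero of order $6$.

The form $\omega$ generates the dualising sheaf of the normal surface $V_0$. So every global $2$-form on a resolution of $V$ can be written as $g\omega$, where $g$ is a $k[t]$-linear combination of monomials $x^i\tilde z^j$ with $j\leq4$. These monomials have pairwise distinct pole orders $5i+3j$ along $\Delta$. Thus $g\omega$ is regular along $\Delta$ if and only if
$$g\,=\,g_7+g_4\,\tilde z+g_2\,x+g_1\,\tilde z^2,\qquad g_\nu\in k[t].$$
Here the coefficient of $x^i\tilde z^j$ carries the index $\nu=7-5i-3j$. Since $1-\frac{i+1}{3}-\frac{j+1}{5}=\frac{\nu}{15}$, Lemma \ref{adjoint} says that at a point $z^5=x^3+y^m$ the coefficient of index $\nu$ must satisfy
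\begin{equation}\label{order}
\ord+1\,>\,m\nu/15.
\end{equation}

Over $\tau=0$ we have
$$g_\nu\,x^i\tilde z^j\,\omega\,=\,-\,\tau^{\nu(l+1)-2}g_\nu(\tau^{-1})\;\xi^i\zeta^j\cdot\xi^{-2}\,d\zeta\wedge d\tau.$$
For $m=14$ and $\nu\in\{1,2,4,7\}$, condition \eqref{order} reads $\ord\geq\nu-1$. So $g\omega$ is regular over $\tau=0$ if and only if
\begin{equation}\label{degrees}
\deg g_\nu\,<\,\nu l\quad\text{for }\nu=1,2,4,7.
\end{equation}

At the roots of $A$ we have to expand $g$ in $z$ instead of $\tilde z$:
$$g\,=\,(g_7-t^{4l}g_4+t^{8l}g_1)\,+\,(g_4-2t^{4l}g_1)\,z\,+\,g_2\,x\,+\,g_1\,z^2.$$
For $m=4$, condition \eqref{order} reads $\ord\geq1$ if $\nu\in\{4,7\}$, and it is empty if $\nu\in\{1,2\}$. So $g\omega$ is regular over the roots of $A$ if and only if $A$ divides the first two coefficients.

By \eqref{degrees}, the polynomial $g_4-2t^{4l}g_1$ has degree less than $5l=\deg A$. Being divisible by $A$, it is zero. As $\deg g_4<4l$, this forces $g_1=g_4=0$. The remaining conditions are that $A$ divides $g_7$, that $\deg g_7<7l$, and that $\deg g_2<2l$. Hence the global $2$-forms have the basis
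$$A\,t^j\omega,\qquad x\,t^j\omega\qquad(0\leq j\leq2l-1).$$

Thus $p_g=4l$, and the canonical map is $(t,x/A):X\dashrightarrow\PP^1\times\PP^1$ followed by the embedding given by $\OO(2l-1,1)$. It corresponds to the extension $k(t,x)\subset k(t,x,z)$, which is purely inseparable of degree $5$. In particular it is generically finite, so $X$ is of general type. Its image has degree $4l-2$, and so $K_X^2\geq5(4l-2)$.
\end{proof}

\section{Large characteristics}

In this section $X$ is a minimal surface of general type with $p_g\geq2$, and $q$ is the dimension of its Albanese variety. We choose a sequence of blow-ups $\sigma:\tilde X\to X$ on which $\varphi$ becomes a morphism, and we write
$$\sigma^*K_X\,=\,M+Z,$$
where $M$ is the free moving part and $Z\geq0$ is the fixed part.

\subsection*{Numerical bounds}
We have $c_2=2-4q+b_2\geq3-4q$. Also $h^1(\OO_X)\geq q$, and so $\chi\leq1-q+p_g$. Noether's formula $K_X^2=12\chi-c_2$ now gives
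\begin{equation}\label{noether}
K_X^2\,\leq\,12p_g+9-8q.
\end{equation}
If $\Sigma$ is a surface, then $\deg\Sigma\geq p_g-2$. Since $\sigma^*K_X$ and $M$ are nef, we obtain as in \cite{be}
\begin{equation}\label{beauville}
(p_g-2)\deg\varphi\,\leq\,\deg\Sigma\cdot\deg\varphi\,=\,M^2\,\leq\,\sigma^*K_X\cdot M\,\leq\,K_X^2\,\leq\,12p_g+9.
\end{equation}

Twice below we use the following fact \cite[Theorem 7.1 and Lemma 7.2]{ba}. If $B$ is a curve and $k(B)$ is algebraically closed in $k(X)$, then $k(X)/k(B)$ is separable, and the generic fibre is geometrically integral.

\begin{Proposition}\label{pencil}
If $p\geq5$ and $\varphi$ is inseparable, then $\Sigma$ is a surface.
\end{Proposition}

\begin{proof}
Suppose that $\Sigma$ is a curve, and let $\tilde X\to B\to\Sigma$ be the Stein factorisation. By the fact just recalled, $B\to\Sigma$ is inseparable. So $M$ is the pull-back of a divisor $D$ on $B$ with $h^0(D)=p_g$ and $\deg D\geq p\deg\Sigma\geq p(p_g-1)$. Riemann--Roch on $B$ yields
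$$q\,\geq\,g(B)\,\geq\,\deg D+1-p_g\,\geq\,(p-1)(p_g-1).$$
The nef and big divisor $\sigma^*K_X$ has positive degree on the fibres over $B$, so $K_X^2\geq\sigma^*K_X\cdot M\geq\deg D$. Now \eqref{noether} gives $(9p-8)(p_g-1)\leq12p_g+9$, which is false for $p\geq5$ and $p_g\geq2$.
\end{proof}

\subsection*{Surfaces of small degree}
Over the complex numbers, results of the following kind are due to Xiao \cite[Lemma 1]{x1} and Reid \cite{re}. We need a version that holds in every characteristic.

\begin{Lemma}\label{small}
Let $\Sigma\subseteq\PP^{n-1}$ be a non-degenerate surface of degree $h<2n-4$. Let $Y$ be the minimal resolution of its normalisation, and let $H$ be the hyperplane class on $Y$. Then $Y$ is birationally ruled. If moreover $4<h<(4n-13)/3$, then $Y$ is a $\PP^1$-bundle over a curve, and its fibres $F$ satisfy $H\cdot F=1$.
\end{Lemma}

\begin{proof}
A general hyperplane section $C$ on $Y$ is an integral curve \cite[Th\'eor\`eme I.6.10]{jo}. The line bundle $\OO_C(H)$ has degree $h$ and at least $n-1>h/2+1$ independent sections. By Clifford's inequality, which holds for line bundles on integral curves, it is non-special. Riemann--Roch and adjunction give $n-1\leq\frac12(h-K_Y\cdot H)$, that is,
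$$K_Y\cdot H\,\leq\,h-2n+2\,<\,0.$$
So $Y$ is birationally ruled, and $K_Y^2\leq9$.

Under the additional assumption we get $(K_Y+H)^2\leq3h-4n+13<0$, so $K_Y+H$ is not nef. By the cone theorem \cite[Theorems 1.24 and 1.28]{km}, it is negative on a $K_Y$-negative extremal ray. This ray is spanned by a $(-1)$-curve, by a line in $Y=\PP^2$, or by a fibre of a $\PP^1$-bundle structure on $Y$. In the first case $H$ would have degree zero on the $(-1)$-curve, contradicting the minimality of the resolution. In the second case we would have $h\leq4$. In the third case $0<H\cdot F<2$.
\end{proof}

\subsection*{Boundedness}
We will use Tate's theorem on genus change \cite{ta} in the following form. Let $p$ be odd, and consider a regular, projective and geometrically integral curve over a field of characteristic $p$. Then its arithmetic genus differs by a multiple of $(p-1)/2$ from the genus of its normalisation over the algebraic closure. The two estimates \eqref{first} and \eqref{second} below are an instance of Xiao's method for slope inequalities \cite{x2}.

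\begin{Theorem}\label{bound}
Let $X$ be a minimal surface of general type with inseparable canonical map in characteristic $p\geq11$. Then $p_g\leq36$, $K_X^2\leq441$ and $p\leq43$.
\end{Theorem}

\begin{proof}
By Proposition \ref{pencil}, $\varphi$ is generically finite. So $p_g\geq3$, and $p$ divides $\deg\varphi$. From \eqref{beauville} we get $\deg\varphi\leq45$, hence $p\leq43$. The bound on $K_X^2$ follows from the bound on $p_g$ and \eqref{noether}. If $\deg\varphi\geq13$, then \eqref{beauville} gives $p_g\leq35$.

It remains to consider $\deg\varphi=p=11$. Suppose that $p_g\geq37$. By \eqref{beauville}, the degree $h$ of $\Sigma$ satisfies
$$35\,\leq\,p_g-2\,\leq\,h\,\leq\,\frac{12p_g+9}{11}\,<\,\frac{4p_g-13}{3}.$$
So Lemma \ref{small} applies, and $Y$ is a $\PP^1$-bundle over a curve $B$ with $H\cdot F=1$. After further blow-ups, $\varphi$ lifts to a morphism $\pi:\tilde X\to Y$ with $M=\pi^*H$. We put
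$$\tilde F\,=\,\pi^*F,\qquad \kappa\,=\,\sigma^*K_X\cdot\tilde F.$$
Note that $\kappa\geq M\cdot\tilde F=11$.

Let $a$ be the largest real number such that $H-aF$ is pseudo-effective, and let $b$ be the largest one such that $H-bF$ is nef. Then $0\leq b\leq a$. The nef cone and the pseudo-effective cone of $Y$ are two-dimensional, dual to each other, and have the edge spanned by $F$ in common. Hence $(H-aF)\cdot(H-bF)=0$, that is,
$$a+b\,=\,h.$$
Intersecting $\pi^*(H-aF)$ with the nef divisor $\sigma^*K_X$, we find
\begin{equation}\label{first}
K_X^2\,\geq\,\sigma^*K_X\cdot M\,\geq\,a\kappa.
\end{equation}
Intersecting the nef class $\pi^*(H-bF)$ with $Z$, we find
\begin{equation}\label{second}
K_X^2\,\geq\,M^2+M\cdot Z\,\geq\,11h+b(\kappa-11).
\end{equation}

We claim that $\kappa\geq18$. Suppose first that some exceptional curve of $\sigma$ dominates $B$. Then $(\sigma_*\tilde F)^2\geq1$, and the Hodge index theorem gives $K_X^2\leq\kappa^2$. By \eqref{first} we get $\kappa\geq a\geq h/2>17$, as claimed.

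Otherwise $\kappa=K_{\tilde X}\cdot\tilde F$. In this case we observe that $k(B)$ is algebraically closed in $k(X)$. Indeed, an element of $k(X)$ that is algebraic over $k(B)$ has its $p$-th power in $k(Y)$, and hence in $k(B)$. If it did not lie in $k(B)$, then $k(X)$ would equal $k(Y)\cdot k(B)^{1/p}$, and $X$ would be ruled. So the generic fibre of $\tilde X\to B$ is regular and geometrically integral, and its arithmetic genus $g$ satisfies $2g-2=\kappa\geq11$. Over the algebraic closure of $k(B)$, its normalisation is a purely inseparable cover of $\PP^1$, so it has genus zero. By Tate's theorem, $5$ divides $g$. Hence $g\geq10$, and the claim follows.

We now have $K_X^2\geq18a$ and $K_X^2\geq11h+7b$. Adding $7$ times the first inequality to $18$ times the second gives $25K_X^2\geq324h$. Together with \eqref{noether} this yields
$$324\,(p_g-2)\,\leq\,25\,(12p_g+9).$$
Thus $p_g\leq36$, a contradiction.
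\end{proof}

Theorems \ref{three}, \ref{five} and \ref{bound}, together with \cite[Theorem 7.6]{l1} for $p=2$, give the following.

\begin{Corollary}
Let $p\neq7$. Minimal surfaces of general type with inseparable canonical maps and arbitrarily large $K^2$ exist in characteristic $p$ if and only if $p\in\{2,3,5\}$. For these three primes the surfaces can be chosen unirational, with rational canonical images.\qed
\end{Corollary}

\subsection*{Characteristic 7}
For the remaining prime, the arguments above restrict the shape of a possible family but do not exclude it.

\begin{Proposition}\label{seven}
Let $p=7$ and $p_g\geq19$. If $\varphi$ is inseparable, then it is purely inseparable of degree $7$, and $\Sigma$ is a birationally ruled surface. In particular, $X$ is uniruled.
\end{Proposition}

\begin{proof}
By Proposition \ref{pencil}, $\Sigma$ is a surface. We have $12p_g+9<14(p_g-2)$, so \eqref{beauville} gives $\deg\varphi=7$ and $\deg\Sigma<2p_g-4$. By Lemma \ref{small}, $\Sigma$ is birationally ruled. Finally, $k(X)\subseteq k(\Sigma)^{1/7}$ shows that $X$ is uniruled.
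\end{proof}

\begin{Question}
Is the geometric genus of minimal surfaces of general type with inseparable canonical map bounded in characteristic $7$?
\end{Question}

\end{document}
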